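\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\Bits}{\{0,1\}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\live}{\mathsf{live}}
\newcommand{\out}{\mathsf{out}}

\title{Halving the Width of Branching Programs at Polynomial Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a branching program can always give up one bit of memory in exchange for a polynomial increase in length.

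First, every oblivious branching program of width $w\ge 10$ and length $\ell$ has an equivalent program of width $\lfloor w/2\rfloor$ and length $\ell^{\bigO(1)}$. The bound does not depend on $w$, and the program need not be reversible. More generally, $k$ bits can be saved at length $(2^k\ell)^{\bigO(k)}$. This answers a question from Mertz's survey on reusing space, which asks for width $w-1$ and polynomial length.

Second, the same tradeoff holds gate by gate. A Boolean straight-line program with $s$ one-bit registers and $T$ assignments can be simulated with $s-1$ registers and $T^{\bigO(1)}$ assignments, for every $s$ above an absolute constant. The corresponding statement for pebbling is false.

Third, we extend Barrington's theorem to every width: for $w\ge5$, an oblivious program of width $w$ has an equivalent permutation program of the same width and length $\poly(w,\ell)$.
\end{abstract}

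\tableofcontents

\section{Introduction}

\subsection{Reusing Space}

Memory that is already holding data can often be used for a second purpose at the same time. Barrington's theorem~\cite{Bar89}, that branching programs of width five evaluate formulas in polynomial length, is the classical example. Ben-Or and Cleve~\cite{BC92} gave an arithmetic version with three registers. Their way of borrowing a register and later restoring it became the basis of catalytic computation~\cite{BCKLS14}, and led to the tree evaluation algorithm of Cook and Mertz~\cite{CM24} and to Williams' simulation of time $t$ in space $\bigO(\sqrt{t\log t})$~\cite{Wil25}.

These results apply to computations that are shallow, algebraic, or wasteful with memory. In this work we ask what can be saved in an \emph{arbitrary} computation, even one whose memory is already far smaller than its running time.

\subsection{Trading Width for Length}

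A branching program of width $w$ and length $\ell$ models $\log w$ bits of memory and $\ell$ steps of time. Mertz~\cite{Mer23} asks whether every branching program of sufficiently large width $w$ and length $\ell$ can be replaced by one of width $w-1$ and length $\poly(\ell)$. He also asks about width $w/2$ and linear length.

The general tool available so far is Barrington's theorem. An oblivious program of width $w$ can be evaluated in depth $\bigO(\log w\cdot\log\ell)$, and hence in width five and length $\ell^{\bigO(\log w)}$. This is polynomial only for constant $w$. At the other extreme, when $w$ is much larger than $\ell$, a single state is easy to remove, because a run misses most states (see Section~\ref{sec:nonobl}). To our knowledge, no polynomial bound was known for removing one state at widths between these extremes, or for halving an unbounded width.

The pebble game, the standard model of saving memory by recomputation, suggests a negative answer. Removing a constant fraction of the pebbles~\cite{PT78}, or even just one or two of them~\cite{Lin78,EL79}, can raise the number of moves from polynomial to superpolynomial.

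A related question is the cost of reversibility. Barrington's programs are \emph{permutation} programs, so at constant width reversibility costs only a polynomial in length. At larger widths the known simulations increase the width. Bennett's~\cite{Ben89} gives width $w^{\bigO(\log\ell)}$, and the simulation of Lange, McKenzie and Tapp~\cite{LMT00} multiplies the width by a factor of order $\ell$.

\subsection{Our Results}

We give a tradeoff that holds at every width. Throughout, $\bigO(\cdot)$ hides absolute constants, and lengths are at least $2$.

\begin{theorem}[\textbf{Width reduction}]\label{thm:main}
Let $5\le v<w$ and $k=\lceil\log(w/v)\rceil$. Every oblivious branching program of width $w$ and length $\ell$ is equivalent to an oblivious branching program of width $v$ and length $(2^k\ell)^{\bigO(k)}$.
\end{theorem}

For $k\le\log\ell$ the length is $\ell^{\bigO(k)}$, however large $w$ is. For $v=5$ and $w\le\poly(\ell)$ we recover the bound $\ell^{\bigO(\log w)}$ above. Mertz's first question has a positive answer whether or not programs are required to be oblivious.

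\begin{corollary}\label{cor:mertz}
Every branching program of width $w\ge6$ and length $\ell$ is equivalent to one of width $w-1$ and length $\ell^{\bigO(1)}$. Theorem~\ref{thm:main} also holds for non-oblivious programs on $n$ variables, with $n\ell$ in place of $\ell$ in the length bound.
\end{corollary}

Linear length cannot be achieved. We record this in Appendix~\ref{app:lower}, using the Ramsey method of Barrington and Straubing~\cite{BS95}.

A branching program may apply an arbitrary function to its memory in one step. Our construction does not rely on this, and so it also applies to circuits.

\begin{theorem}[\textbf{Saving registers}]\label{thm:slp}
There is a constant $s_0$ such that for all $k\ge1$ and $s\ge k+s_0$, every Boolean straight-line program with $s$ registers and $T$ assignments is equivalent to one with $s-k$ registers and $(2^kT)^{\bigO(k)}$ assignments.
\end{theorem}

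Thus the sharp thresholds of the pebble game never occur for the Boolean function that a circuit computes. Finally, if the length may also depend polynomially on $w$, the new program can be made reversible.

\begin{theorem}[\textbf{Barrington's theorem at every width}]\label{thm:perm}
Let $5\le v\le w$ and $k=\max(1,\lceil\log(w/v)\rceil)$. Every oblivious branching program of width $w$ and length $\ell$ is equivalent to a permutation branching program of width $v$ and length $(w\ell)^{\bigO(k)}$.
\end{theorem}

Theorem~\ref{thm:perm} is explicit. The other constructions make one random choice, which we fix non-uniformly. The constants in the exponents are large, and we do not optimize them.

\subsection{Proof Overview}

Write each state as a pair $(c,b)$, consisting of a \emph{color} $c\in[C]$ and an \emph{index} $b\in V$, where $|V|\approx w/C$. The new program will store one index and a constant number of control bits. Colors are never stored. They are enumerated by the sequence of instructions.

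\subsubsection{Previous techniques}

\paragraph{Color classes.}
Barnes, Buss, Ruzzo and Schieber~\cite{BBRS98} run Savitch's recursion~\cite{Sav70} over classes of vertices instead of single vertices. Chmel, Dudeja, Kouck\'y, Mertz and Rajgopal~\cite[Lemma~3.4]{CDKMR26} combine this with the cancellation of~\cite{BC92}. They apply a power of an adjacency matrix using three borrowed vectors, each the size of one class, and make $\bigO(C)$ recursive calls per level. Edenhofer~\cite{Ede26} independently gave a similar procedure. We use this recursion. It does not by itself reduce the width of a Boolean program, since a vector indexed by $V$ has exponentially many values.

\paragraph{Euler tours.}
On a fixed input, the states of a deterministic program form a forest in which the parent of a state is its successor. Sipser~\cite{Sip80} searched this forest backwards, and~\cite{LMT00} observed that such a search is reversible. Since the trees are disjoint, few of them can be large. This fact is also used for catalytic machines in~\cite{BCKLS14,CLMP25}.

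\subsubsection{Our approach}

\paragraph{One token instead of a vector.}
We replace the borrowed vectors by five \emph{slots}, each a copy of $V$. The state of the program is a single token in one of the slots. A partial injection on $V$ is represented by a product of disjoint $3$-cycles, and a word of length five represents the composition of two such maps. Every subroutine fixes the slots it borrows, so five slots suffice for the entire recursion (Section~\ref{sec:token}). This is enough to reduce the width of a permutation program. It does not handle merging states, because the cancellations require every step to be invertible.

\paragraph{Forgetting the color.}
Suppose we know the index of the current state but not its color. There are $C$ candidates. We \emph{refute} a candidate by touring the tree of all states that lead to it and finding that the tree does not reach the start of the program. The true state is never refuted. A false candidate is refuted quickly unless its tree is large, which is rare. If we shift the indices of each color by a random amount, then with good probability the true state is the only survivor at every step. So the color can be forgotten and recovered when needed. The tours are reversible, and the irreversible steps of the program are taken between tours (Section~\ref{sec:reduction}).

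\paragraph{Touring without a layer counter.}
A tour moves back and forth through the layers in an input-dependent way. Storing the current layer would cost $\log\ell$ bits, far more than we are trying to save. We recurse on intervals of layers instead. A tour may cross the middle of an interval many times, and combining the crossings by a balanced tree would give total depth $\bigO(\log^2\ell)$ and quasipolynomial length. We merge them according to their cost, so that depth increases only when the length of the merged path increases proportionally on a logarithmic scale. The merging rule has to be the same wherever on the tour it is applied, since a path produced twice would break the cancellations. We merge maximal runs in stages, in a manner reminiscent of recompression~\cite{Jez16}, and obtain logarithmic depth (Section~\ref{sec:test}).

\subsection{Future Work}

Improving the exponent in Theorem~\ref{thm:main} from $\bigO(k)$ to $o(k)$ for $v=5$ and $k=\Theta(\log\ell)$ would give circuits of depth $o(\log^2 n)$ for all of logspace. Three other questions look more approachable. Can the random shifts be chosen explicitly? Can the dependence on $n$ be removed from Corollary~\ref{cor:mertz}? Is there an analogue for nondeterministic programs, whose states no longer form a forest?

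\section{Preliminaries}

Logarithms are binary. Maps are composed from left to right, so $fg$ means ``apply $f$, then $g$''.

\subsection{Models of Computation}

\begin{definition}[Branching program]
An \emph{oblivious branching program} consists of a finite set $\Omega$ of states, a start state, a set of accepting states, and $\ell$ \emph{instructions}. Instruction $t$ reads a fixed input variable and, according to its value, applies one of two maps $\Omega\to\Omega$. We write $\delta_t$ for the map applied on the input under discussion. The program accepts if $\delta_1\cdots\delta_\ell$ takes the start state to an accepting state. Its \emph{width} is $|\Omega|$ and its \emph{length} is $\ell$.

It is a \emph{permutation program} if all the maps are bijections. In a \emph{non-oblivious} program, the variable that an instruction reads may depend on the current state.
\end{definition}

Two programs are \emph{equivalent} if they compute the same function. The width of a program can always be increased by adding unused states.

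\begin{definition}[Straight-line program]
A \emph{Boolean straight-line program} has $s$ one-bit registers, initially zero, and read-only access to the input. Each \emph{assignment} overwrites one register with a Boolean function of at most two operands, which are registers or input variables. The output is the final value of the first register.
\end{definition}

\subsection{Expressions over Partial Injections}

Let $f,g$ be partial injections on a finite set $X$. Then so are $fg$ and $f^{-1}$. If $f$ and $g$ have disjoint domains and disjoint ranges, $f+g$ denotes their union. If $g$ is a restriction of $f$, then $f-g$ denotes the restriction of $f$ to $\dom f\setminus\dom g$. We write $\id_Y$ for the identity on $Y\subseteq X$. Note that $ff^{-1}=\id_{\dom f}$ and $f^{-1}f=\id_{\ran f}$.

Suppose $X$ is partitioned into \emph{classes}, each identified with the same set $V$. For classes $A$ and $B$, the \emph{block} $f_{A,B}$ is the part of $f$ that goes from $A$ to $B$, viewed as a partial injection on $V$.

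\begin{definition}[Expression]
An \emph{atom} is a partial injection on $X$ that depends on at most one input variable. An \emph{expression} is a formula built from atoms by inverses, products, sums and differences, in which every sum and difference is defined on every input. Its \emph{depth} counts binary operations only.

An expression is \emph{$K$-narrow} if for each product $fg$ in it there are at most $K$ classes, independent of the input, that cover $\ran f\cap\dom g$.
\end{definition}

Kraft's inequality gives a binary tree whose $i$-th leaf has depth at most $D-D_i$ whenever $\sum_i2^{D_i}\le2^D$. This yields the following.

\begin{proposition}\label{prop:kraft}
Let $f_1,\dots,f_m$ be expressions of depths at most $D_1,\dots,D_m$, with pairwise disjoint domains and pairwise disjoint ranges on every input. If $\sum_i2^{D_i}\le 2^D$, then $\sum_if_i$ has an expression of depth at most $D$, obtained using only additional sums.
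\end{proposition}

\section{Routing a Token Through Color Classes}\label{sec:token}

In this section we turn an expression into permutation programs whose width is five times the size of one class.

\begin{definition}
Let $f$ be a partial injection on $V$, and let $p,q,r\in[5]$ be distinct \emph{slots}. Define $\gamma(f;p,q,r)$ to be the permutation of $[5]\times V$ that has the $3$-cycle
\[
(p,a)\mapsto(q,a)\mapsto(r,f(a))\mapsto(p,a)
\]
for each $a\in\dom f$, and fixes all other points.
\end{definition}

The cycles are disjoint because $f$ is injective. The inverse of $\gamma(f;p,q,r)$ is $\gamma(f;q,p,r)$. For fixed slots we have
\begin{equation}\label{eq:sum}
\gamma(f+g)=\gamma(f)\,\gamma(g),\qquad \gamma(f-g)=\gamma(f)\,\gamma(g)^{-1}
\end{equation}
whenever the left sides are defined. The first identity holds because the two factors have disjoint supports, and the second follows from the first. Products are handled by a variant of Barrington's commutator.

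\begin{lemma}\label{lem:five}
Let $f,g$ be partial injections on $V$, and let $p,q,r,y,z$ be the five slots in any order. Put $\alpha=\gamma(f;p,q,r)$ and $\beta=\gamma(g;r,y,z)$. Then
\[
\gamma(fg;p,q,z)=\alpha^{-1}\beta\,\alpha^{-1}\beta^{-1}\alpha^{-1}.
\]
\end{lemma}

\begin{proof}
A $3$-cycle of $\alpha$ and a $3$-cycle of $\beta$ can meet only in slot $r$, and each has exactly one point in that slot. So every cycle meets at most one cycle of the other permutation. On a cycle of $\alpha$ that meets no cycle of $\beta$, the word acts as $\alpha^{-3}$. On a cycle of $\beta$ that meets no cycle of $\alpha$, it acts as $\beta\beta^{-1}$. Both are the identity.

The pairs of cycles that meet correspond to the elements $a\in\dom(fg)$. Let $b=f(a)$, and write $P=(p,a)$, $Q=(q,a)$, $R=(r,b)$, $Y=(y,b)$ and $Z=(z,g(b))$. On these points $\alpha=(P\,Q\,R)$ and $\beta=(R\,Y\,Z)$. The five letters of the word move them as follows:
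\[
\begin{array}{c|ccccc}
 &\alpha^{-1}&\beta&\alpha^{-1}&\beta^{-1}&\alpha^{-1}\\\hline
P&R&Y&Y&R&Q\\
Q&P&P&R&Z&Z\\
Z&Z&R&Q&Q&P\\
R&Q&Q&P&P&R\\
Y&Y&Z&Z&Y&Y
\end{array}
\]
The result is $(P\,Q\,Z)$, which is the cycle of $\gamma(fg;p,q,z)$ belonging to $a$.
\end{proof}

\begin{lemma}\label{lem:compile}
Let $f$ be a $K$-narrow expression of depth $D$, where $K\ge1$. For all classes $A,B$ and distinct slots $p,q,r$, there is a sequence of at most $(5K)^D$ instructions on $[5]\times V$ whose composition is $\gamma(f_{A,B};p,q,r)$ on every input. Each instruction has the form $\gamma(e_{A',B'};p',q',r')$, where $e$ is an atom of the expression or the inverse of one.
\end{lemma}

\begin{proof}
Push all inverses down to the atoms, using $(gh)^{-1}=h^{-1}g^{-1}$ and $(g\pm h)^{-1}=g^{-1}\pm h^{-1}$. This preserves depth and narrowness. We now use induction on $D$, for all classes and slots simultaneously. In particular, the induction also supplies the inverse permutations.

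An atom needs one instruction, since it depends on one variable. If $f=g\pm h$, then $f_{A,B}=g_{A,B}\pm h_{A,B}$, and \eqref{eq:sum} uses two recursive calls. If $f=gh$, then
\[
f_{A,B}=\sum_{Z}g_{A,Z}\,h_{Z,B},
\]
where $Z$ ranges over the at most $K$ classes given by narrowness. The summands partition the partial injection $f_{A,B}$, so the sum is defined. By \eqref{eq:sum} and Lemma~\ref{lem:five}, at most $5K$ recursive calls suffice.
\end{proof}

\section{Width Reduction via Refutation}\label{sec:reduction}

In this section we prove Theorems~\ref{thm:main} and~\ref{thm:perm}. It is convenient to work with programs that begin by erasing their memory.

\begin{definition}
An oblivious program is \emph{normalized} if its state set is $[C]\times V$, for some $C\ge2$ and finite abelian group $V$, and there is a $t_0\ge1$ such that $\delta_1\cdots\delta_{t_0}$ is a constant map independent of the input. We write $u_t=(c_t,b_t)$ for the state after $t$ instructions.
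\end{definition}

Any oblivious program of width at most $C|V|$ can be normalized with $t_0=1$. Add unused states, and prepend an instruction that sends every state to the start state.

\subsection{Refuting False States}

Fix a normalized program of length $\ell$ and an input. Its \emph{forest} has a node $(t,u)$ in \emph{layer} $t$ for every state $u$ and every $0\le t\le\ell$. The parent of $(t-1,u)$ is $(t,\delta_t(u))$. Let $T(t,u)$ be the subtree rooted at $(t,u)$. By normalization, for $t\ge t_0$,
\begin{equation}\label{eq:true}
T(t,u)\text{ contains a node of layer }0\quad\Longleftrightarrow\quad u=u_t .
\end{equation}
The next theorem tests this condition for small trees while storing only an index. We prove it in Section~\ref{sec:test}.

\begin{theorem}[Refutation test]\label{thm:test}
Consider a normalized program of length $\ell$, an integer $N\ge1$, and $t_0\le t\le\ell$. There is an input-dependent set $R_t$ of \emph{refuted} states with the following properties.
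\begin{enumerate}
\item $u_t\notin R_t$.
\item If $u\ne u_t$ and $|T(t,u)|\le N$, then $u\in R_t$.
\item For each color $c$ there is a sequence of $C^{\bigO(\log(\ell N))}$ permutation instructions on $[5]\times V$ that takes $(2,b)$ to $(3,b)$ if $(c,b)\in R_t$, and to $(2,b)$ otherwise.
\end{enumerate}
\end{theorem}

When $N$ is the size of the whole forest, every false state is refuted. This already gives the result on permutation programs.

\begin{proof}[Proof of Theorem~\ref{thm:perm}]
Append an instruction that sends all accepting states to one state $z$ and all other states to a different state. Let $m=\lfloor v/5\rfloor\ge v/9$ and $C=\lceil w/m\rceil$. Then $C=\bigO(2^k)$ and $Cm\le2w$. Normalize the program with $V=\Z_m$, so that its length is $\ell'=\ell+2$, and write $z=(c,b)$.

Apply Theorem~\ref{thm:test} with $t=\ell'$ and $N=Cm(\ell'+1)$. The input is accepted exactly when $z\notin R_{\ell'}$, that is, when the test for color $c$ fixes $(2,b)$. Take $(2,b)$ as the start state and the only accepting state. The width is $5m\le v$, and the length is $C^{\bigO(\log(w\ell))}=(w\ell)^{\bigO(k)}$.
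\end{proof}

\subsection{Forgetting the Color}

To remove the dependence on $w$, we run the test with a much smaller $N$ after every step.

\begin{lemma}\label{lem:forget}
There is an absolute constant $\kappa$ such that every normalized program of length $\ell$ is equivalent to an oblivious program with state set $\Bits^\kappa\times V$ and length $(C\ell)^{\bigO(\log C)}$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:test} with $N=2C\ell(\ell+1)$. The new program stores an element $a\in V$ and $\kappa$ control bits. Two of these are $\live$ and $\out$. The bit $\out$ is initially $0$, and the program accepts if it is $1$ at the end.

The program is a sequence of trials. A \emph{trial} is specified by shifts $\sigma_1,\dots,\sigma_C\in V$. The \emph{candidate of color $c$} is the state $(c,a-\sigma_c)$. The trial proceeds as follows.
\begin{enumerate}
\item Set $a:=b_{t_0}+\sigma_{c_{t_0}}$, which does not depend on the input, and set $\live:=1$.
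\item For $t=t_0,\dots,\ell$:
\begin{enumerate}
\item If at least two candidates lie outside $R_t$, set $\live:=0$.
\item If $\live=1$, let $(c,b)$ be the candidate outside $R_t$. If $t<\ell$, set $a:=b'+\sigma_{c'}$, where $(c',b')=\delta_{t+1}(c,b)$. If $t=\ell$ and $(c,b)$ is accepting, set $\out:=1$.
\end{enumerate}
\end{enumerate}

\paragraph{Correctness of a trial.}
We claim that if $\live=1$ at the start of round $t$, then $a=b_t+\sigma_{c_t}$. This holds for $t=t_0$. If it holds for $t$, then $u_t$ is a candidate and is not refuted. So if $\live$ survives step (a), the state used in step (b) is $u_t$, and the claim holds for $t+1$. Hence a trial never sets $\out$ on a rejected input, and a trial that stays live sets $\out$ on an accepted input.

\paragraph{Choosing the shifts.}
Fix an input and choose the shifts independently and uniformly. The trial dies only if, for some $t$ and some $c\ne c_t$,
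\[
(c,\;b_t+\sigma_{c_t}-\sigma_c)\notin R_t .
\]
For a fixed $t$, the trees $T(t,u)$ are disjoint, and the forest has $C|V|(\ell+1)$ nodes. So at most $C|V|(\ell+1)/N=|V|/(2\ell)$ states other than $u_t$ lie outside $R_t$. For each $c\ne c_t$, the index $b_t+\sigma_{c_t}-\sigma_c$ is uniform in $V$. Summing over $c$, the displayed event has probability at most $1/(2\ell)$ for this $t$. There are at most $\ell$ rounds, so the trial stays live with probability at least $1/2$.

We fix the randomness as in~\cite{Adl78}. The original program reads at most $\ell$ variables. With $\ell+1$ independent trials, the probability that all of them die on some assignment to these variables is at most $2^\ell\cdot2^{-\ell-1}<1$. Hence some choice of shifts is correct on every input.

\paragraph{Implementation.}
We use four kinds of operation. Each is a single oblivious instruction, and each may be conditioned on the control bits.
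\begin{itemize}
\item[(O1)] Update the control bits as a function of their current values.
\item[(O2)] Add a fixed element of $V$ to $a$, or overwrite $a$ with a fixed element.
\item[(O3)] For fixed $t,c,c'$: if $\delta_t(c,a)=(c',b')$ for some $b'$, set $a:=b'$ and raise a flag. Or, for fixed $c$: set $\out$ if $(c,a)$ is accepting.
\item[(O4)] Apply an instruction from Theorem~\ref{thm:test} to $a$ and to a slot number held in three control bits.
\end{itemize}
To test the candidate of color $c$, subtract $\sigma_c$ from $a$, set the slot to $2$, run the test, copy the answer from the slot to a flag, and add $\sigma_c$ back. This leaves $a$ unchanged. Step (a) consists of $C$ such tests and a counter that stops at two.

For step (b) with $t<\ell$, go through all pairs $(c,c')$. Test the candidate of color $c$, and subtract $\sigma_c$. If the trial is live, the candidate is not refuted, and no earlier pair has moved in this round, apply (O3) for $\delta_{t+1}$. Then add $\sigma_{c'}$ if this pair moved, and $\sigma_c$ otherwise. The case $t=\ell$ is the same, with the second form of (O3).

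All loop variables are determined by the position in the program, so a constant number of control bits suffices. There are $\bigO(\ell^2C^2)$ tests in total, each of length $C^{\bigO(\log(\ell N))}=(C\ell)^{\bigO(\log C)}$.
\end{proof}

\subsection{Final Construction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $v<2^\kappa$, then $w\le2^{k+\kappa}$, and Theorem~\ref{thm:perm} gives the required length. Otherwise let $m=\lfloor v/2^\kappa\rfloor\ge v/2^{\kappa+1}$ and $C=\lceil w/m\rceil$, so that $2\le C\le2^{k+\kappa+1}$. Normalize the program with $V=\Z_m$ and apply Lemma~\ref{lem:forget}. The width is $2^\kappa m\le v$, and the length is $(2^k\ell)^{\bigO(k)}$.
\end{proof}

\section{Constructing the Refutation Test}\label{sec:test}

In this section we prove Theorem~\ref{thm:test}, by writing a bounded depth-first search as a narrow expression of logarithmic depth.

\subsection{Tours and Passages}

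Fix a linear order on the states, and use it to order the children of every node. Give each node $y$ two \emph{darts}, $y^\downarrow$ and $y^\uparrow$, which stand for entering and leaving $y$ in a depth-first search. Let $X$ be the set of darts. A class of $X$ consists of the darts with a given layer, direction and color, and is identified with $V$. Write $X_t^\downarrow$ and $X_t^\uparrow$ for the darts of layer $t$ in each direction.

For $t\in[\ell]$, define $\phi_t$ as follows.
\begin{itemize}
\item For $y$ in layer $t$, map $y^\downarrow$ to $z^\downarrow$, where $z$ is the first child of $y$. If $y$ has no child, map $y^\downarrow$ to $y^\uparrow$.
\item For $z$ in layer $t-1$, map $z^\uparrow$ to $z'^\downarrow$, where $z'$ is the next sibling of $z$. If there is none, map $z^\uparrow$ to $y^\uparrow$, where $y$ is the parent of $z$.
\end{itemize}
This is a bijection from $X_{t-1}^\uparrow\cup X_t^\downarrow$ to $X_{t-1}^\downarrow\cup X_t^\uparrow$. It is determined by $\delta_t$, so it is an atom. For different $t$, the domains are disjoint and so are the ranges. Each $\phi_t$ maps a dart to the next dart in depth-first order, so the union of the $\phi_t$ forms vertex-disjoint paths and has no cycles.

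\begin{definition}[Passage]
Let $I=[t_1,t_2]\subseteq[\ell]$ be an interval. A \emph{passage} of $I$ is a maximal path in the graph of $\sum_{t\in I}\phi_t$. Its length $|\pi|\ge1$ is its number of edges.
\end{definition}

Comparing the domain and range of this sum shows that the sets of first and last darts of passages are
\[
S_I=X_{t_1-1}^\uparrow\cup X_{t_2}^\downarrow
\qquad\text{and}\qquad
E_I=X_{t_1-1}^\downarrow\cup X_{t_2}^\uparrow .
\]
These sets do not depend on the input.

\subsection{Short Passages in Logarithmic Depth}

\begin{lemma}\label{lem:passage}
Let $I\subseteq[\ell]$ be an interval and $h=\lceil\log|I|\rceil$. There are $6C$-narrow expressions $F_I^0,F_I^1,\dots$, where $F_I^j$ has depth at most $8j+5h$, with the following property. On every input, each passage $\pi$ of $I$ has an integer \emph{rank} satisfying
\[
0\le\operatorname{rank}(\pi)\le h+2\log|\pi| ,
\]
and $F_I^j$ maps the first dart to the last dart of each passage of rank at most $j$, and is undefined elsewhere.

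The only atoms used are the maps $\phi_t$ and identity maps on (possibly empty) unions of classes.
\end{lemma}

\begin{proof}
We use induction on $|I|$. If $I=\{t\}$, every passage is a single edge. Give it rank $0$ and let $F_I^j=\phi_t$.

Otherwise split $I=[t_1,t_2]$ into $I_1=[t_1,t']$ and $I_2=[t'+1,t_2]$, each of size at most $2^{h-1}$. Every passage of $I$ is a concatenation of passages of $I_1$ and $I_2$, which we call its \emph{pieces}. Every passage of $I_1$ or $I_2$ occurs exactly once as a piece. All endpoints of pieces lie in the three layers $t_1-1$, $t'$ and $t_2$. Give a piece of rank $\rho$ the \emph{weight} $2^{\rho/2}$. By induction, the total weight $W$ of the pieces of $\pi$ satisfies
\begin{equation}\label{eq:weight}
1\le W\le2^{(h-1)/2}\,|\pi| .
\end{equation}

\paragraph{The merging process.}
We maintain a partition of each passage of $I$ into \emph{segments}. Each segment has a \emph{due time}. Initially the segments are the pieces, and the due time of a piece is its rank. Define
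\[
\lambda(r)=\max(1,\lfloor\log r\rfloor),
\]
so that $\lambda(r)=1$ exactly when $r\le3$.

At stage $j=0,1,2,\dots$, the segments with due time $j$ are \emph{active}. A \emph{run} is a maximal sequence of consecutive active segments in a passage. Each run, say of $r\ge1$ segments, is replaced by their concatenation, which is given due time $j+\lambda(r)$. At the start of stage $j$, therefore, every segment has due time at least $j$.

The rank of $\pi$ is the first stage at which $\pi$ itself is an active segment. From then on it is active at every stage, since $\lambda(1)=1$.

\paragraph{Bounding the rank.}
The weight of a segment is the total weight of its pieces. We prove two statements by induction on $j$.
\begin{itemize}
\item[(a)] A segment with due time $j$ that was formed from a run of $r\ge4$ segments has weight at least $2^{j/2}$.
\item[(b)] Two consecutive segments that are active at stage $j$ have total weight at least $2^{j/2}$.
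\end{itemize}
For (a), let $\lambda=\lambda(r)\ge2$. The run was active at stage $j-\lambda$ and contains $2^{\lambda-1}$ disjoint pairs of consecutive segments. By (b) for that stage, its weight is at least
\[
2^{\lambda-1}\cdot2^{(j-\lambda)/2}=2^{(j+\lambda-2)/2}\ge2^{j/2}.
\]
For (b), if one of the segments is an initial piece, then it has rank $j$ and weight $2^{j/2}$. If one was formed from a run of at least four segments, use (a). In the remaining case both were formed at stage $j-1$, from two adjacent runs. This contradicts the maximality of runs.

Let $j^*\ge1$ be the least integer with $2^{j^*/2}>W$, and consider the segments of $\pi$ at the start of stage $j^*$. Each has due time at least $j^*$ and weight less than $2^{j^*/2}$. So none is an initial piece and, by (a), none was formed from a run of four or more. Each was therefore formed at an earlier stage from a run of at most three, and has due time exactly $j^*$. By (b), there is only one segment. Using \eqref{eq:weight},
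\[
\operatorname{rank}(\pi)\le j^*\le1+2\log W\le h+2\log|\pi| .
\]

\paragraph{The expressions.}
Let $M_j$ map the first dart of each segment active at stage $j$ to its last dart. These segments are edge-disjoint subpaths of vertex-disjoint paths. Hence $M_j$ is a partial injection, and its maximal paths correspond exactly to the runs at stage $j$.

Let $\id$ be the identity on all darts in layers $t_1-1$, $t'$ and $t_2$. The map
\[
\mathrm{Run}_r(M_j)=(\id-M_j^{-1}M_j)\;(M_j)^r\;(\id-M_jM_j^{-1})
\]
takes the first dart to the last dart of each run of exactly $r$ segments at stage $j$, and is undefined elsewhere. The pieces of rank exactly $j$ are described by
\[
G_j=(F_{I_1}^j-F_{I_1}^{j-1})+(F_{I_2}^j-F_{I_2}^{j-1}),
\]
where the terms with superscript $j-1$ are the empty map if $j=0$. An active segment is either an initial piece or was formed from exactly one earlier run. Therefore
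\begin{equation}\label{eq:rec}
M_j=G_j+\sum_{r\ge1:\ \lambda(r)\le j}\mathrm{Run}_r\bigl(M_{j-\lambda(r)}\bigr).
\end{equation}
The summands partition $M_j$, so the sum is defined on every input.

A segment that starts in $S_I$ and ends in $E_I$ is a whole passage. So we may take
\[
F_I^j=\id_{S_I}\,M_j\,\id_{E_I}.
\]
All factors in the new products have their domains and ranges in three fixed layers, which contain $6C$ classes. Hence the expressions are $6C$-narrow.

\paragraph{Bounding the depth.}
We show by induction on $j$ that $M_j$ has depth at most $D_j=8j+5h-2$. The depth of $G_j$ is at most $8j+5(h-1)+2=D_j-1$.

Suppose $\lambda(r)=\lambda$. Then $r<2^{\lambda+1}$, so an $r$-th power adds at most $\lambda+1$ to the depth. Each of the two outer factors of $\mathrm{Run}_r$ adds $2\le\lambda+1$, and multiplying the three factors adds $2$ more. Thus the $r$-th summand of \eqref{eq:rec} has depth at most
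\[
D_{j-\lambda}+\lambda+3=D_j-7\lambda+3 .
\]
Fewer than $2^{\lambda+1}$ values of $r$ have $\lambda(r)=\lambda$, and
\[
\frac12+\sum_{\lambda\ge1}2^{\lambda+1}\cdot2^{-7\lambda+3}=\frac12+\frac{16}{63}<1 .
\]
By Proposition~\ref{prop:kraft}, $M_j$ has depth at most $D_j$. Hence $F_I^j$ has depth at most $D_j+2=8j+5h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
Let $J=\lceil\log\ell\rceil+\lceil2\log(2N)\rceil$ and $F=F_{[1,t]}^J$. Define
\[
R_t=\{u: F\text{ maps }(t,u)^\downarrow\text{ to }(t,u)^\uparrow\}.
\]
The passage of $[1,t]$ that starts at $(t,u)^\downarrow$ follows the depth-first search of $T(t,u)$. If this tree has a node in layer $0$, the passage ends on entering the first such node. Otherwise it ends at $(t,u)^\uparrow$ after $2|T(t,u)|-1$ edges.

By \eqref{eq:true}, the first case occurs exactly when $u=u_t$, which proves item~1. If $u\ne u_t$ and $|T(t,u)|\le N$, the passage has rank at most $J$, which proves item~2.

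For item~3, let $A$ and $B$ be the classes of color $c$ in $X_t^\downarrow$ and $X_t^\uparrow$. By the description of the passages above, $F_{A,B}$ is the identity on $\{b:(c,b)\in R_t\}$ and is undefined elsewhere. So $\gamma(F_{A,B};1,2,3)$ acts on slot $2$ as required. The expression $F$ is $6C$-narrow and has depth $\bigO(\log(\ell N))$. Lemma~\ref{lem:compile} therefore implements this permutation with $(30C)^{\bigO(\log(\ell N))}=C^{\bigO(\log(\ell N))}$ instructions.
\end{proof}

\section{Straight-Line Programs and Non-Oblivious Programs}

\subsection{Saving registers}

For Theorem~\ref{thm:slp} we check that our construction changes only a few bits at a time whenever the original program does.

\begin{proof}[Proof of Theorem~\ref{thm:slp}]
Call an operation on the control bits and on a bit string $a$ \emph{local} if it reads at most one input variable, and reads and writes at most three bits of $a$. A local operation is a function of at most $\kappa+4$ bits. It can be carried out by $\bigO(1)$ assignments and an absolute constant number $\eta$ of scratch registers: evaluate a circuit for it in the scratch registers, and copy back the results. Put $s_0=\kappa+\eta$.

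Discarding unused registers, and decreasing $k$ accordingly, we may assume $s\le3T+1$. Add one register, and use it to split every assignment that reads two input variables into two assignments. Prepend $s+1$ assignments that set the registers to zero one at a time. The result is an oblivious branching program on $\Bits^{s+1}$ of length $\ell=\bigO(T)$, in which each instruction reads and writes at most three coordinates of the state.

Let $k'=k+1+s_0$. Take the first $k'$ coordinates as the color, and let $V=\Bits^{s+1-k'}$ with bitwise addition. The program is then normalized, with $C=2^{k'}$ and $t_0=s+1$. Apply Lemma~\ref{lem:forget}, using the lexicographic order on states in Section~\ref{sec:test}.

Operations (O1) and (O3) are local, and an operation (O2) is a sequence of at most $s$ local operations. It remains to consider (O4). By Lemmas~\ref{lem:compile} and~\ref{lem:passage}, it applies $\gamma$ to a block of an identity atom or of some $\phi_t^{\pm1}$.

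A block of an identity atom is empty or is the identity on $V$, so the instruction changes only the slot. For $\phi_t$, let $B$ be the set of at most three coordinates used by $\delta_t$. A node of layer $t$ and all its children agree outside $B$. The $B$-coordinates of the children, and their order, are determined by the $B$-coordinates of the node and the input variable read. So every block of $\phi_t^{\pm1}$ is a partial injection on the coordinates of $V$ that lie in $B$, times the identity on the others. Applying $\gamma$ to such a block is local.

Using $\out$ as the first register, we obtain a straight-line program with
\[
(s+1-k')+\kappa+\eta=s-k
\]
registers and $\bigO(s)\cdot(C\ell)^{\bigO(\log C)}=(2^kT)^{\bigO(k)}$ assignments.
\end{proof}

\subsection{Non-oblivious programs}\label{sec:nonobl}

\begin{proof}[Proof of Corollary~\ref{cor:mertz}]
A non-oblivious program on $n$ variables can be made oblivious with state set $\Omega\times\Bits$ and length $(n+1)\ell$. Replace each instruction by $n+1$ instructions. The $i$-th reads $x_i$, and moves each $(u,0)$ such that $u$ reads $x_i$ to $(u',1)$, where $u'$ is the successor of $u$. The last instruction clears the extra bit. Applying Theorem~\ref{thm:main} with $k+1$ in place of $k$ proves the second statement.

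For the first statement, suppose that $w<3(\ell+2)$. The program then reads at most $w\ell=\bigO(\ell^2)$ variables, and we apply the second statement with $v=w-1$.

Otherwise, fix $\ell+2$ disjoint triples of states. The computation on any input visits at most $\ell+1$ states, so it avoids one of the triples. For each triple in turn, simulate the program using the other $w-3$ states and two absorbing states, \emph{fail} and \emph{accept}. Entering the triple, or starting in it, leads to \emph{fail}. After each simulation, send the accepting states to \emph{accept}, keep \emph{accept} where it is, and send everything else to the start of the next simulation. This program has width $w-1$ and length $\bigO(\ell^2)$, and it ends in \emph{accept} exactly on the accepted inputs.
\end{proof}

\appendix

\section{Linear Length Is Impossible}\label{app:lower}

Let $\mathrm{MOD}_p$ accept the $n$-bit strings whose number of ones is divisible by $p$. It has a program of width $p$ and length $n$. For every $w\ge2$ there is a prime with $w/2<p\le w$. So the following proposition rules out halving the width at length $\bigO(\ell)$, even with a constant that depends on $w$. The method is that of~\cite{BS95}, and we include the argument for completeness.

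\begin{proposition}
Fix a prime $p$ and a width $v<p$. Branching programs of width $v$ for $\mathrm{MOD}_p$, oblivious or not, have length $\omega(n)$.
\end{proposition}

\begin{proof}
Suppose the length is $\bigO(n)$ for infinitely many $n$. We repeatedly pass to a subset of the variables, whose size still tends to infinity with $n$, and set the others to zero.

Each instruction reads at most $v$ variables, so half of the variables are read by only $\bigO(1)$ instructions. Greedily keep variables $x_1,\dots,x_m$ such that no instruction reads two of them and each is read by the same number $d=\bigO(1)$ of instructions. Let $t_{i,1}<\dots<t_{i,d}$ be the positions at which $x_i$ is read.

By Ramsey's theorem we may assume that, for all $a$ and $b$, the order of $t_{i,a}$ and $t_{j,b}$ is the same for all $i<j$. Each sequence $(t_{i,a})_i$ is then monotone. For $a\ne b$ there are two cases. If the order of $t_{i,a}$ and $t_{j,b}$ is the same for $i<j$ as for $i>j$, then the two sequences lie in disjoint intervals once we discard $x_1$ and $x_m$. Otherwise they run in the same direction and are interleaved in the order of $i$. So the program consists of at most $d$ consecutive \emph{sweeps}. Each sweep reads the variables in increasing or decreasing order, with all readings of one variable coming before the next variable.

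For a sweep and a pair $i<j$, consider the stretch of instructions between the first readings of $x_i$ and $x_j$ in that sweep, including the earlier of the two and excluding the later. Let $e$ be its action on the states when all variables are zero. Let $g$ be its action when only the variable read at its beginning is one. By Ramsey's theorem again, there are $i_0<\dots<i_{M+1}$, with $M=p+v!$, such that in each sweep all pairs have the same $e$ and the same $g$. Concatenating two stretches shows that $ee=e$ and $ge=g$.

Set $x_{i_1},\dots,x_{i_r}$ to one and all other variables to zero, where $1\le r\le M$. Between the first readings of $x_{i_0}$ and $x_{i_{M+1}}$, each sweep acts as $eg^r$, in either direction. All other instructions act independently of $r$. Every map $g$ on $v$ points satisfies $g^p=g^{p+v!}$, because $p\ge v$. So the program gives the same answer for $r=p$ and $r=p+v!$. This is a contradiction, since $p$ does not divide $v!$.
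\end{proof}

\end{document}
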